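\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Ultraviolet Fabry-Perot cavity with finesse stabilized by a moving field node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a cavity mirror whose standing-wave node moves ahead of the hydrocarbon film that ultraviolet light deposits on it in vacuum. For deposition proportional to the local intensity, we prove that every fixed coating fails within a bounded exposure, that the moving node passes this limit, and that it is asymptotically optimal. For illustrative film parameters at 370\,nm, the calculated lifetime is at least 22--52 times that of an ideal half-wave cap and 3.7--8.8 times that of the best fixed coating, in the same vacuum and at the same power. The result is theoretical and has not been tested experimentally.
\end{abstract}

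\maketitle

\section{Introduction}
An optical cavity can collect the photons that link trapped ions in a quantum network. The strongest transitions of the common ion species lie in the blue and ultraviolet, where mirrors kept in vacuum tend to acquire additional losses \cite{Sterk2012,Gangloff2015,Ballance2017}. The usual remedy is to admit oxygen, which interrupts the operation of the trap. The time for which a cavity keeps its finesse is therefore an important figure of merit.

Gangloff \emph{et al.} \cite{Gangloff2015} attributed the losses to oxygen depletion and suppressed them with a SiO$_2$ top layer. Schmitz, Meyer and K\"ohl \cite{Schmitz2019} combined a half-wave SiO$_2$ cap with a chamber free of organic materials and measured a drift of $(0.9\pm3.5)\cdot10^{-3}$\,ppm/h at 370\,nm over 9 months. Later work has shown that stability under illumination is the harder problem. Das \emph{et al.} \cite{Das2026} found $(0.4\pm1.5)\cdot10^{-4}$\,ppm/h at 493\,nm for a cavity kept mostly dark for 16 months, but 800 hours of resonant light added about 100\,ppm of round-trip loss. They also pointed out that the total illumination time in \cite{Schmitz2019} was probably short. At 455\,nm, Caracas Nu\~nez \emph{et al.} \cite{Caracas2026} lost 75\% of the finesse in 11 hours of illumination and none in the dark. Both groups regard light-induced deposition as the likely cause. Conditioned fluoride coatings slow the degradation at 244\,nm, on time scales of hours \cite{Burkley2021}.

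Deposition also depends on the optical design of the coating. In the work closest to ours, Malinowski \emph{et al.} \cite{Malinowski2002} reduced the initial carbon buildup on extreme-ultraviolet mirrors by choosing the cap thickness, which sets the standing-wave field at the surface. Tolenis \emph{et al.} \cite{Tolenis2025} found that the contaminated area of dielectric laser mirrors grows with the surface field. In these designs the node of the standing wave is fixed at manufacture.

In this paper we let the node move. A fixed node protects a mirror only temporarily, because the film grows through it into brighter light and then runs away. A node that advances at a suitable speed is never overtaken. We derive the lifetime limit of all fixed coatings, show that a linear ramp of the node exceeds it without feedback, and bound what any tuning of the mirror phase can achieve. The gain does not depend on the hydrocarbon pressure or the reaction cross section, so it multiplies the benefit of a clean chamber. To our knowledge, neither the scheme nor the bounds have been given before. All three results hold within the growth model stated below, and we report no new measurement.

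\section{Setup}
We consider one mirror of a cavity with finesse $F$, wavelength $\lambda=2\pi/k$ and mode radius $w\gg\lambda$. The coordinate $z$ points from the clean surface into the vacuum. A film with permittivity $\epsilon=\epsilon'+i\epsilon''$ fills $0<z<d$. With $K=k\sqrt\epsilon$, the field in the film is
\begin{equation}
E=\frac{C}{K}\sin K(z-\zeta),\qquad
\frac{\tan K\zeta}{K}=\frac{1+r}{ik(1-r)},
\end{equation}
where $r$ is the amplitude reflection coefficient of the clean mirror. The second relation expresses the continuity of $E$ and $\partial_zE$ at $z=0$. The coating therefore enters only through $\zeta$, which does not depend on $d$. We call $a=\mathrm{Re}\,\zeta$ the height of the node. An ideal half-wave cap on a quarter-wave stack ending in the high-index material has $a=0$.

Matching to an incident wave of unit amplitude at $z=d$ gives
\begin{equation}
|C|=\frac{2k}{|\cos K(d-\zeta)-i\epsilon^{-1/2}\sin K(d-\zeta)|}.
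\end{equation}
If the film lies within a distance $X\ll1/|K|$ of the node, the intensity in and just above it is
\begin{equation}
|E|^2=4k^2\left[(z-a)^2+(\mathrm{Im}\,\zeta)^2\right],
\label{eq:field}
\end{equation}
with relative corrections of order $|K|^2X^2$ and $1/F$. The net energy flux at the node is $4k|\mathrm{Im}\,\zeta|$ and cannot exceed the round-trip loss $2\pi/F$. Hence $|\mathrm{Im}\,\zeta|\le\lambda/(4F)$, which is below 0.02\,nm for $\lambda=370$\,nm and $F\ge5000$. This term is negligible in the absorption.

The film absorbs a fraction $k\epsilon''\int_0^d|E|^2dz$ of the incident light. We label a point at distance $R$ from the axis by its relative intensity $\rho=\exp(-2R^2/w^2)$. The power of the mode is distributed uniformly over $0<\rho\le1$, so the added mirror loss is
\begin{equation}
\Delta{\cal L}=\alpha\left\langle a^3+(d-a)^3\right\rangle,
\qquad \alpha=\tfrac43\epsilon''k^3,
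\label{eq:loss}
\end{equation}
where $\langle f\rangle=\int_0^1f\,d\rho$. The weak absorption of a thin layer at a node is familiar from membranes in cavities \cite{Jayich2008}. We express the tolerated loss ${\cal L}_c$ as a length,
\begin{equation}
d_c=({\cal L}_c/\alpha)^{1/3}.
\end{equation}

Our physical assumption is that the film grows at a speed proportional to the mean intensity seen by the molecules adsorbed on it. Related models are used for extreme-ultraviolet optics \cite{Hollenshead2006,Kozhevnikov2017}. Let the heights of the reacting molecules above the film have mean $b>0$ and standard deviation $\sigma>0$. A uniform reactive layer of thickness $h$ has $b=h/2$ and $\sigma=h/\sqrt{12}$. Any residual intensity at the node that follows the mode profile, such as the last term of Eq.~\eqref{eq:field}, is included in $\sigma^2$.

Averaging Eq.~\eqref{eq:field} gives $\partial_td=gP\rho\,(x^2+\sigma^2)$. Here $x=d+b-a$ is the height of the reactive layer above the node and $P$ is the circulating power. The coefficient $g$ contains the hydrocarbon coverage and the photochemistry, and is taken to be the same for all mirrors that we compare. In terms of the exposure $\tau=\sigma^2\int gP\,dt$, which is a length,
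\begin{equation}
\partial_\tau d=\rho\left(1+\frac{x^2}{\sigma^2}\right),\qquad d|_{\tau=0}=0.
\label{eq:growth}
\end{equation}
Equations \eqref{eq:loss} and \eqref{eq:growth} define the model. The lifetime $\tau_m$ is the largest exposure up to which $\Delta{\cal L}\le{\cal L}_c$. At constant $g$ and $P$, ratios of exposures are ratios of operating times.

To move the node at a fixed wavelength, we replace the half-wave cap by a fused-silica plate contacted to the stack. Its index is $n$ and its thickness $\ell$ is close to an integer number $N$ of half waves, so the mirror transmission is essentially unchanged. The field in the plate is proportional to $\sin nk(z+\ell)$, which gives $a\simeq N\lambda/(2n)-\ell$. A change of the temperature $\Theta$ shifts the node by
\begin{equation}
\frac{\partial a}{\partial\Theta}\simeq
-\ell\left(\frac1n\frac{\partial n}{\partial\Theta}
+\frac1\ell\frac{\partial\ell}{\partial\Theta}\right).
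\end{equation}
Thermal tuning of mirror etalons and spacers has been considered for other purposes \cite{Hild2009,Clark2025}. With $n=1.47$, $\partial n/\partial\Theta\simeq10^{-5}$/K and an expansion coefficient of $5\cdot10^{-7}$/K, a plate with $\ell=20\,\mu$m gives $-0.15$\,nm/K. A mirror that starts 30\,K above room temperature and is slowly cooled thus provides more than 4\,nm of travel. A bulk attenuation coefficient $\eta$ adds a constant loss $2\eta\ell/n$, which is below 3\,ppm if $\eta\le10^{-3}$\,cm$^{-1}$. The usual length control keeps the cavity resonant.

\section{Lifetimes}
We first show that \emph{every fixed coating has $\tau_m<\pi\sigma$, whatever the tolerated loss}. For constant $a$, Eq.~\eqref{eq:growth} has the solution
\begin{equation}
x=\sigma\tan\left(\frac{\rho\tau}{\sigma}+\arctan\frac{b-a}{\sigma}\right).
\end{equation}
It diverges on the axis at the exposure
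\begin{equation}
\tau_a=\sigma\left(\frac\pi2+\arctan\frac{a-b}{\sigma}\right)<\pi\sigma .
\label{eq:fixed}
\end{equation}
At this exposure $x\propto(1-\rho)^{-1}$ near the axis. The loss \eqref{eq:loss} then diverges as well, and so $\tau_m<\tau_a$. For the ideal half-wave cap,
\begin{equation}
\tau_m<\tau_0=\sigma\arctan(\sigma/b),
\label{eq:cap}
\end{equation}
which equals $\pi\sigma/6$ for a uniform reactive layer. The limit $\pi\sigma$ is sharp for $d_c\gg b,\sigma$. Indeed, with $a=2^{-1/3}d_c$ the loss is tolerable as long as $d\le2a$, and meanwhile $x$ on the axis runs from $b-a$ to $b+a$.

The divergence lies outside the range of Eq.~\eqref{eq:field}, but this has little effect on the bound. For $0\le a<X$, a point of the film reaches $d=a+X$ before $\rho\tau=\tau_a$, and it then absorbs at least $\alpha X^3$. If we use only this value for all thicker parts of the film, we obtain $\Delta{\cal L}\ge\alpha X^3(1-\tau_a/\tau)$ and $\tau_m\le\tau_a/(1-d_c^3/X^3)$. For $X=10$\,nm, where $|K|^2X^2\simeq0.09$ at $|\epsilon|=3$, the correction is between 1\% and 9\% in the examples below. A surface far from the node is much worse. For $|a|\gg d_c,b,\sigma$ the loss initially grows as $3\alpha a^4\tau/(2\sigma^2)$, which gives $\tau_m\simeq2\sigma^2d_c^3/(3a^4)\ll\sigma$.

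Our main result is that \emph{the ramp $a=b+\tau$ achieves}
\begin{equation}
\Delta{\cal L}\le\alpha\left[(b+\tau)^3-b^3\right],
\qquad \tau_m\ge d_c-b .
\label{eq:moving}
\end{equation}
For this ramp $x=d-\tau$ obeys $\partial_\tau x=\rho(1+x^2/\sigma^2)-1$ and starts at zero. The solution is
\begin{equation}
x=-\sigma\sqrt{\frac{1-\rho}{\rho}}\,
\tanh\left(\sqrt{\rho(1-\rho)}\,\frac{\tau}{\sigma}\right)\le0 .
\end{equation}
Thus $d-a\le-b$ across the whole mode, and Eq.~\eqref{eq:loss} yields Eq.~\eqref{eq:moving}. On the axis, the reactive layer stays at the intensity minimum. Elsewhere it falls behind until the light is bright enough for it to keep pace. The lifetime exceeds that of every fixed coating by at least the factor $(d_c-b)/(\pi\sigma)$, which is roughly the number of molecular layers that fit into $d_c$.

The ramp does not have to be exact. Suppose that the local node height is $a=b+m+\gamma\tau+j$. The offset $0\le m\le m_0$ may vary across the mirror and describes figure errors and an uncertain starting point. The jitter $j$ may vary in time, with $|j|\le j_0\le b$. We choose any speed $\gamma\ge1+j_0^2/\sigma^2$. The quantity $q=d-m-\gamma\tau$ starts at or below zero and obeys
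\begin{equation}
\partial_\tau q=\rho\left[1+\frac{(q-j)^2}{\sigma^2}\right]-\gamma
\le\frac{q(q-2j)}{\sigma^2}.
\end{equation}
By Gr\"onwall's inequality, $q$ cannot become positive. Hence $d\le a$ and the local loss is at most $\alpha a^3$, so that
\begin{equation}
\tau_m\ge(d_c-b-m_0-j_0)/\gamma .
\label{eq:robust}
\end{equation}
An upper estimate of $g$ is therefore enough to set the ramp. For $\sigma=0.14$\,nm and the plate described above, temperature errors of 0.3\,K require only $\gamma\simeq1.1$. A wedge of 3\,$\mu$rad across 100\,$\mu$m contributes $m_0=0.3$\,nm.

The same argument covers the longitudinal field of the mode, which does not vanish at the node. For a transverse field $2\sqrt\rho\,\sin k(z-a)$, the condition $\nabla\cdot\mathbf E=0$ gives $|E_z|\le4\sqrt\rho\,R/(kw^2)$. This adds at most $\beta\ln(1/\rho)$ to $x^2+\sigma^2$, where $\beta=2/(k^4w^2)$. Since $\rho[1+\ln(1/\rho)]\le1$, the growth speed at $x=0$ still does not exceed the speed of the node if $\beta\le\sigma^2$. For $h=0.5$\,nm this requires $w\ge34\,\mu$m. The geometry of \cite{Schmitz2019} has $w=49\,\mu$m, and the added absorption is then a fraction of at most $3\beta/d_c^2<1\%$ of ${\cal L}_c$ in our examples. The much smaller modes of fiber cavities need a faster ramp and may gain little.

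Finally, we show that \emph{every piecewise continuous motion $a(\tau)$, with or without feedback, obeys}
\begin{align}
\tau_m&\le16^{1/3}d_c, \label{eq:upper1}\\
\tau_m&\le d_c+4.5\sqrt{\sigma d_c}\quad\text{if }\sigma\le d_c/9 .
\label{eq:upper2}
\end{align}
Together with Eq.~\eqref{eq:moving}, this identifies $d_c$ as the optimal lifetime to leading order for $b,\sigma\ll d_c$.

For the proof we use units in which $d_c=1$. The identity
\begin{equation}
a^3+(d-a)^3=\tfrac14d^3+3d\,(a-d/2)^2
\label{eq:parabola}
\end{equation}
implies $\langle d^3\rangle\le4$ throughout the lifetime. Equation \eqref{eq:growth} gives $d\ge\rho\tau$, and Eq.~\eqref{eq:upper1} follows. We also have $\langle d\rangle\le4^{1/3}<1.6$.

Now put $\mu=\sqrt\sigma\le1/3$. We may assume $\tau_m>\mu$. Integrating $\partial_\tau\langle d\rangle\ge\langle\rho x^2\rangle/\sigma^2$ from $\tau_m-\mu$ to $\tau_m$ shows that this interval contains an exposure $\tau_*$ at which
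\begin{equation}
\langle\rho x^2\rangle\le\delta^2\equiv1.6\mu^3 .
\label{eq:close}
\end{equation}
At $\tau_*$ the surface of the film is therefore close to the node. We use this fact first to bound $a$ and then to bound $\tau_*$.

If $a>0$, let $y=\max(a-d,0)$, so that $y\le a$ and $y\le|x|+b$. For given $\langle y^2\rangle$, the average $\langle\rho y^2\rangle$ is smallest when $y=a$ on an interval starting at $\rho=0$ and $y=0$ elsewhere. Together with the triangle inequality, this gives
\begin{equation}
\frac{\langle y^2\rangle}{\sqrt2\,a}\le\langle\rho y^2\rangle^{1/2}
\le\delta+\frac{b}{\sqrt2}.
\end{equation}
The loss condition then requires
\begin{equation}
1\ge a^3-\langle y^3\rangle\ge a^3-a\langle y^2\rangle
\ge a^2(a-b-\sqrt2\,\delta).
\end{equation}
It follows that $a-b\le A\equiv1+\sqrt2\,\delta$, which also holds trivially for $a\le0$. Note that $A\le1+1.04\mu<1.35$.

Consequently $x\ge\rho\tau_*-A$. If $u=\tau_*-A$ is positive, Eq.~\eqref{eq:close} gives
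\begin{equation}
\delta^2\ge\int_{A/\tau_*}^1\!\rho(\rho\tau_*-A)^2d\rho
=\frac{u^3}{\tau_*^2}\left(\frac u4+\frac A3\right)
\ge\frac{u^3}{4\tau_*}.
\end{equation}
For $s=u/\mu$ this implies $s^3\le6.4\,(1.35+s/3)$, and hence $s<2.4$. For either sign of $u$ we obtain $\tau_m\le\mu+A+2.4\mu<1+4.5\mu$, which proves Eq.~\eqref{eq:upper2}.

\begin{table}
\caption{Lower bounds on the lifetime of the ideal ramp divided by that of a fixed mirror, from Eqs.~\eqref{eq:fixed}--\eqref{eq:moving}, for $\lambda=370$\,nm, ${\cal L}_c=50$\,ppm and $b=0.25$\,nm. The film parameters are assumed. The value $\sigma=0.144$\,nm describes a reactive layer with $h=0.5$\,nm, and $\sigma=0.3$\,nm describes a node partly filled by residual light.}
\label{tab:gain}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\sigma$ (nm) & $\epsilon''$ & $d_c$ (nm) & gain over & gain over any\\
 & & & half-wave cap & fixed coating\\
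\hline
0.144 & 1 & 1.97 & 22 & 3.7\\
0.144 & 0.1 & 4.25 & 52 & 8.8\\
0.3 & 1 & 1.97 & 6.5 & 1.8\\
0.3 & 0.1 & 4.25 & 15 & 4.2\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab:gain} evaluates the gain at 370\,nm, where $\alpha=6.53\,\epsilon''$\,ppm/nm$^3$. We take ${\cal L}_c=50$\,ppm, which is about the increase that the fit in \cite{Schmitz2019} allows over 6500 hours at two standard deviations. The comparison assumes a perfectly made cap. If the cap is 1\,nm too thick, the gains of 22 and 52 rise to about 100 and 240. In the first two rows, Eq.~\eqref{eq:upper2} shows that no other motion can improve on the ramp by more than a factor of 2.6.

The bounds can be tied to the data of \cite{Schmitz2019} without knowing $g$ or the phase of the mirrors used there. That cavity showed no runaway, so within the model its exposure in 6500 hours was below $\pi\sigma$. For $h=0.5$\,nm, Eq.~\eqref{eq:moving} limits the loss of a ramped mirror after this exposure to $2.2\,\epsilon''$\,ppm. The mean drift is then below $3.4\cdot10^{-4}\,\epsilon''$\,ppm/h, compared with the experimental upper limit of $7.9\cdot10^{-3}$\,ppm/h. In the same vacuum and at the same average illumination, the ramped mirror would last at least 2.8 years for $\epsilon''=1$ and 6.5 years for $\epsilon''=0.1$. If the cap in \cite{Schmitz2019} was ideal, these figures become 16 and 39 years. The gain factors are independent of power, so the scheme also addresses continuously illuminated cavities such as those of \cite{Das2026,Caracas2026}. The model allows both the steady loss increase seen in \cite{Das2026} and the accelerating onset fitted in \cite{Caracas2026}, depending on $a$, but we have not fitted either data set.

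The model has three main limitations. First, the node gives no protection against growth that is independent of the surface field, as happens if the reaction is limited by the supply of molecules even at the node. Damage inside the coating is not covered either. Second, the film is treated as a continuum. If it grows in complete layers of thickness $h=\sqrt{12}\,\sigma$, the runaway exposure becomes the sum $\sum_i h/(1+x_i^2/\sigma^2)$ over heights $x_i$ spaced by $h$. The limits $\pi\sigma$ and $\tau_0$ are then replaced by $\pi\sigma\coth(\pi\sigma/h)$ and $(\pi\sigma/2)\tanh(\pi\sigma/h)$, which are larger by factors of 1.4 and 2.2. A node stepped with the layers still gains an exposure $h$ per layer on the axis. Third, growth is deterministic. Random islands that protrude beyond the node could outrun it and would call for a faster ramp.

The proposed mirror can itself test these assumptions. A change of the probe frequency $\nu$ shifts the node by approximately $-\ell\,\Delta\nu/\nu$, or 0.26\,nm per free spectral range of 10.7\,GHz. By Eq.~\eqref{eq:parabola}, the added losses of neighboring longitudinal modes lie on a parabola. Its curvature measures $\epsilon''\langle d\rangle$ and its vertex locates the centroid of the film. At $|a|=10$\,nm the signal is about $2000\,\epsilon''$\,ppm per nanometer of film, so the growth can be followed long before it affects the finesse at the operating point.

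In conclusion, intensity-driven deposition limits every fixed coating to an exposure of $\pi\sigma$, which is set by the width of the reactive layer. A moving node raises the attainable exposure to approximately $d_c$, which is set by the tolerated loss, and no tuning of the mirror phase does better to leading order. The method needs no oxygen and can be combined with a chamber free of organic materials.

\end{document}
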